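\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\fra}{\mathfrak a}
\newcommand{\fre}{\mathfrak e}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frk}{\mathfrak k}
\newcommand{\frs}{\mathfrak s}
\newcommand{\frt}{\mathfrak t}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\tT}{\widetilde T}
\newcommand{\git}{/\!\!/}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\EP}{EP}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}

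\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\begin{document}

\title{Dirac index and orthogonality relations in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a Lie group with finitely many components. We show that the Euler--Poincar\'e, Dirac and elliptic pairings of finitely generated admissible modules agree for every twist of finite order. When they vanish for reasons of rank, we obtain a nontrivial relation from the leading term of a graded Euler--Poincar\'e pairing. For reductive $G$, we identify the Jantzen filtration of this pairing with the filtration of $K$-characters by parabolic induction, and we compute the forms on all its layers.
\end{abstract}

\maketitle

\section{Introduction}

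\subsection{}
The Euler--Poincar\'e pairing of two Harish-Chandra modules has two other descriptions. It is an integral of their characters over the elliptic set, and it is the inner product of their Dirac indices. For reductive groups in Harish-Chandra's class, the first description is an analogue of a conjecture of Kazhdan, proved by Huang, Mili\v ci\'c and Sun \cite{HMS}. The elliptic and Dirac pairings were compared by Huang \cite{H} and Renard \cite{R}. All three pairings vanish in unequal rank.

Barbasch, Pand\v zi\'c and Trapa \cite[Section 6]{BPT} found a relation which survives in unequal rank. They work with the real points of a connected reductive algebraic group, extended by the Cartan involution $\theta$, and with modules having an infinitesimal character. They show that the pairings still agree after being twisted by $\theta$.

We first prove this for every twist of finite order and every Lie group with finitely many components, reductive or not. For many twists, including the trivial one in unequal rank, the result still reads $0=0$. Our main purpose is to replace these identities by nontrivial ones. The Euler--Poincar\'e pairing is the value at $q=1$ of a Laurent polynomial, and we show that its leading term at $q=1$ satisfies an orthogonality relation with no condition on the rank or the twist. For reductive groups we also find the relations satisfied by the characters on which this leading term vanishes.

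\subsection{}
Let $G$ be a Lie group with finitely many components, $K$ a maximal compact subgroup, and $K^0$ its identity component. Real Lie algebras and their subspaces carry a subscript $0$, which is dropped for complexifications. Fix a $K$-stable decomposition $\frg_0=\frk_0\oplus\frs_0$ and a $K$-invariant inner product on $\frs_0$. A \emph{Harish-Chandra module} is a finitely generated admissible $(\frg,K)$-module.

We call $G$ \emph{reductive} if $\frg_0=\frk_0\oplus\frs_0$ is a Cartan decomposition of a reductive Lie algebra, $G=K\exp\frs_0$, and the inner product extends to a $G$-invariant symmetric form $B$ which is negative definite on $\frk_0=\frs_0^\perp$. We do not ask that $G$ be linear or act on $\frg$ by inner automorphisms. For reductive $G$, Harish-Chandra modules are the modules of finite length.

A twist is a connected component $C$ of $K$. An automorphism $\tau$ of finite order of a group $G_1$ is covered by taking $G=G_1\rtimes\langle\tau\rangle$. The group $K/K^0$ acts on $\Ext_{(\frg,K^0)}$, and we set
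\[
\EP_C(X,Y)=\sum_i(-1)^i\tr\big(C;\Ext^i_{(\frg,K^0)}(X,Y)\big).
\]
Averaging over the components in $\tau K_1$ gives the alternating trace of $\tau$ on $\Ext_{(\frg,K_1)}(X,Y)$. All compact groups and cosets have invariant measure of mass one. Put
\[
d=d(C)=\min_{k\in C}\dim\frs^k,
\]
and call $C$ \emph{elliptic} if $d=0$. For reductive $G$ we have $d(K^0)=\rank G-\rank K$, while the component $\theta K^0$ of $G\rtimes\{1,\theta\}$ is always elliptic.

Let $C_\reg\subset C$ be the open set of full measure where $\dim\frg^k$ is minimal. We will see that the $K$-character $\Theta_X$ of a Harish-Chandra module is a continuous function on $C_\reg$. If $G$ is reductive or $C$ is elliptic, it agrees there with the global character (Proposition \ref{p:global}). Define
\begin{equation}\label{e:ell}
\langle X,Y\rangle_C=\int_C{\det}'(1-k\,|\,\frs)\,\overline{\Theta_X(k)}\,\Theta_Y(k)\,dk,
\end{equation}
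where $\det'$ is the product of the nonzero eigenvalues, a positive number. For $C=\theta K^0$, Weyl's integration formula turns \eqref{e:ell} into the twisted elliptic pairing of \cite{BPT}, up to the choice of the conjugated variable.

\subsection{Elliptic Case}
Let $S$ be a simple module for the Clifford algebra $\Cl(\frs)$, and let $D=\sum Z_i\otimes Z_i\in U(\frg)\otimes\Cl(\frs)$ be the Dirac operator, with $Z_i$ an orthonormal basis of $\frs_0$. Set $c=1$ if $\dim\frs$ is even and $c=2$ if it is odd. If $C$ is elliptic, then $-\Ad(k)\in SO(\frs_0)$ for $k\in C$. Hence
\[
C^\dagger=\{(k,g)\in C\times\Spin(\frs_0)\ :\ gZg^{-1}=-\Ad(k)Z\text{ for }Z\in\frs_0\}
\]
is a double cover of $C$. Its elements act on $X\otimes S$ and anticommute with $D$. The \emph{Dirac index} $I_C(X)=\Theta_X\ch S$ is the character of $X\otimes S$ on $C^\dagger$. For $C=K^0$ in equal rank it is $X\otimes S^+-X\otimes S^-$, up to a scalar of modulus one. For $C=\theta K^0$ it is the twisted index of \cite{BPT}.

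\begin{theorem}\label{t:A}
Let $G$ be a Lie group with finitely many components, let $C$ be elliptic, and let $X,Y$ be Harish-Chandra modules. Then $I_C(X)$ is a finite linear combination of characters, and
\[
\EP_C(X,Y)=c\int_{C^\dagger}\overline{I_C(X)}\,I_C(Y)=\langle X,Y\rangle_C .
\]
\end{theorem}

\subsection{General Case}
A \emph{graded module} will mean a finitely generated graded $\Sym(\frs)$-module with a compatible action of $K$. Choose $K$-stable good filtrations of $X$ and $Y$. Identifying $\frs$ with $\frg/\frk$, we get admissible graded modules $\gr X$ and $\gr Y$. Their equivariant $\Ext$ groups have an internal grading, and we define
\[
\EP_C(X,Y;q)=\sum_{i,j}(-1)^iq^{-j}\tr\big(C;\Ext^i_{(\Sym(\frs),K^0)}(\gr X,\gr Y)_j\big).
\]

\begin{theorem}\label{t:B}
Let $G$ be a Lie group with finitely many components, let $C$ be any component of $K$, and let $X,Y$ be Harish-Chandra modules with any good filtrations. Then $\EP_C(X,Y;q)$ is a Laurent polynomial with value $\EP_C(X,Y)$ at $q=1$. It is divisible by $(1-q)^{d(C)}$, and
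\[
\frac{\EP_C(X,Y;q)}{(1-q)^{d(C)}}\bigg|_{q=1}=\langle X,Y\rangle_C .
\]
\end{theorem}

The integral converges absolutely. The exponent is optimal for every $G$ and $C$, because the trivial module has $\langle\bC,\bC\rangle_C>0$. There is also a counterpart of the Dirac pairing: by \eqref{e:Jpair} below, $\langle X,Y\rangle_C$ is a positive multiple of the inner product of two trigonometric polynomials $J_C(X)$ and $J_C(Y)$.

\subsection{Higher Pairings}
A graded module $M$ has a graded character $\Theta_M(q)=\sum q^j\ch M_j$. Let $\cK_q$ be the complex span of these for admissible $M$. Let $\cK=\cK(G)$ be the space of their values at $q=1$. The pairing $\EP_C(\,\cdot\,,\,\cdot\,;q)$ extends to $\cK_q$, antilinearly in the first variable, with $q$ treated as real. Write $\EP(\,\cdot\,,\,\cdot\,;q)$ for its average over all $C$. The \emph{Jantzen filtration} of $\cK$ is
\[
\cF^m=\{\Theta(1)\ :\ \Theta\in\cK_q,\ (1-q)^m\text{ divides }\EP(\Theta,\Theta';q)\text{ for all }\Theta'\in\cK_q\}.
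\]
Dividing by $(1-q)^m$ and setting $q=1$ gives a well defined positive semidefinite Hermitian form $\langle\,,\rangle_m$ on $\cF^m$ (Corollary \ref{c:forms}). By Theorem \ref{t:B}, the form $\langle\,,\rangle_0$ is the sum of the pairings \eqref{e:ell} over the elliptic components, divided by $|K/K^0|$.

Now let $G$ be reductive. For an abelian subspace $\fre_0\subset\frs_0$ write $Z_G(\fre)=G_\fre\times\exp\fre_0$. Here $G_\fre=K_\fre\exp\frs_{\fre,0}$, where $K_\fre=Z_K(\fre)$ and $\frs_\fre$ is the orthogonal complement of $\fre$ in $Z_\frs(\fre)$. On $K$-characters, parabolic induction from $Z_G(\fre)$ is $\Ind_{K_\fre}^K$. Let $\cK^m$ be the span of the spaces $\Ind_{K_\fre}^K\cK(G_\fre)$ with $\dim\fre=m$. Let $W(\fre,\fre')$ be the finite set of isomorphisms $\fre\to\fre'$ induced by elements of $K$.

\begin{theorem}\label{t:C}
Let $G$ be reductive. Then $\cK$ is spanned by the $K$-characters of Harish-Chandra modules, and the following hold for every $m\geq0$.
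\begin{enumerate}
\item $\cF^m=\cK^m$.
\item If $\dim\fre=\dim\fre'=m$, $\Theta\in\cK(G_\fre)$ and $\Theta'\in\cK(G_{\fre'})$, then
\[
\big\langle\Ind_{K_\fre}^K\Theta,\ \Ind_{K_{\fre'}}^K\Theta'\big\rangle_m=\sum_{w\in W(\fre,\fre')}\langle w\Theta,\Theta'\rangle_0^{G_{\fre'}} .
\]
\item The form $\langle\,,\rangle_m$ has radical $\cF^{m+1}$, so it is positive definite on $\cF^m/\cF^{m+1}$.
\end{enumerate}
\end{theorem}

The filtration reaches zero when $m$ exceeds the real rank. So every nonzero element of $\cK$ is detected by an orthogonality relation, which in degree $m$ involves the elliptic pairings of Levi subgroups with an $m$-dimensional split component. The twisted case is included, since $\cK$ is stable under multiplication by class functions on $K/K^0$. Note that the forms $\langle\,,\rangle_m$ depend only on restrictions to $K$. They do not distinguish continuous parameters, and Theorem \ref{t:C} concerns $K$-characters rather than the full Grothendieck group.

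\subsection{Summary}
Section \ref{s:graded} expresses the graded pairing through characters, using finite projective resolutions as Schneider and Stuhler \cite{SS} do for $p$-adic groups. When $G$ is the semidirect product of a Weyl group with its reflection representation, our pairing specializes to the $q$-elliptic pairing of Ciubotaru and He \cite{CH}.

In Section \ref{s:char} we control the poles of graded characters by means of Hesselink's stratification of the nullcone. For reductive groups, the equivariant $K$-theory of the nilpotent cone has been studied through similar resolutions by Ostrik \cite{O} and by Adams and Vogan \cite{AV}.

Theorems \ref{t:A} and \ref{t:B} are proved in Section \ref{s:ext}. In place of Parthasarathy's formula we use the symbol of $D$, which is the familiar Clifford matrix factorization of a quadratic form. The Dirac index was related to $\gr X$ in \cite{MPVZ}. A different nontrivial index theorem in unequal rank, based on higher orbital integrals, is due to Hochs, Song and Tang \cite{HST}.

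Sections \ref{s:std} and \ref{s:ind} prove Theorem \ref{t:C}. The wall crossing in Section \ref{s:std} is modeled on the Hecht--Schmid character identities. For algebraic groups, the case $m=0$ reflects the decomposition of tempered characters into elliptic and induced ones, due to Arthur \cite{A} and, with a twist, to Waldspurger \cite{W}. Our arguments use no classification of representations.

\section{Graded characters}\label{s:graded}

Let $R$ be the complex span of the irreducible characters $\chi_\mu$ of $K$. For $\phi\in R$ and a formal sum $\Theta=\sum m_\mu\chi_\mu$, put $(\phi,\Theta)_C=\sum m_\mu\int_C\bar\phi\chi_\mu$. The sum is finite, because
\begin{equation}\label{e:schur}
\int_C\overline{\ch V}\ch V'=\tr\big(C;\Hom_{K^0}(V,V')\big)
\end{equation}
for finite-dimensional $K$-modules. Let $(\phi,\Theta)_K$ be the average over all $C$. Induction of formal characters is the transpose of restriction for these pairings.

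A graded module $M$ has a finite equivariant graded free resolution, with terms $\Sym(\frs)\otimes V_i$ and $\dim V_i<\infty$. Therefore its \emph{numerator}
\[
N_M(q)=\det(1-qk\,|\,\frs)\,\Theta_M(q)=\sum_i(-1)^i\Theta_{V_i}(q)
\]
lies in $R[q^{\pm1}]$. By linearity each $\Theta\in\cK_q$ has a numerator. The coefficient of each $\chi_\mu$ in $\Theta$ is a Laurent polynomial, and for $0<q<1$ the series $\Theta(q)$ converges uniformly on $K$.

\begin{lemma}\label{l:EP}
For Harish-Chandra modules $X,Y$ with good filtrations,
\begin{equation}\label{e:EP}
\EP_C(X,Y;q)=\big(N_{\gr X}(q),\Theta_{\gr Y}(q^{-1})\big)_C .
\end{equation}
This is a Laurent polynomial, and its value at $q=1$ is $\EP_C(X,Y)$.
\end{lemma}

\begin{proof}
Resolve $\gr X$ as above. The graded $\Ext$ groups are the cohomology of the finite-dimensional complex $\Hom_{K^0}(V_\bullet,\gr Y)$, so \eqref{e:schur} gives \eqref{e:EP}.

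Lift $V_0\to\gr X$ to a filtered $K$-map $V_0\to X$. We get a surjection $U(\frg)\otimes_{U(\frk)}V_0\to X$ whose associated graded map is the given one. The associated graded module of its kernel is the first syzygy of $\gr X$. Repeating this gives a finite resolution of $X$ by the modules $U(\frg)\otimes_{U(\frk)}V_i$, which are projective over $(\frg,K^0)$. So $\Ext_{(\frg,K^0)}(X,Y)$ is the cohomology of a $K/K^0$-equivariant complex with terms $\Hom_{K^0}(V_i,Y)$. Since $Y\cong\gr Y$ as $K$-modules, the last claim follows.
\end{proof}

Formula \eqref{e:EP} defines the extension of $\EP_C$ to $\cK_q$. It is not Hermitian, but its leading terms are, for the following reason.

\begin{lemma}\label{l:lead}
Let $\Theta,\Theta'\in\cK_q$. Suppose that on $C$ the numerator of $\Theta$ equals $(1-q)^m\widetilde N(q)$, with $\widetilde N\in R[q^{\pm1}]$. Then $\EP_C(\Theta,\Theta';q)$ is divisible by $(1-q)^m$, and the value of the quotient at $q=1$ is
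\[
\big(\widetilde N(1),\Theta'(1)\big)_C=\lim_{q\uparrow1}\,(1-q)^{-m}\int_C\det(1-qk\,|\,\frs)\,\overline{\Theta(q,k)}\,\Theta'(q,k)\,dk .
\]
\end{lemma}

\begin{proof}
The quotient is $(\widetilde N(q),\Theta'(q^{-1}))_C$. For $0<q<1$ the determinant is real, so the expression after the limit sign is $(\widetilde N(q),\Theta'(q))_C$. These two Laurent polynomials agree at $q=1$.
\end{proof}

\begin{corollary}\label{c:forms}
The space $\cF^m$ consists of the $\Theta(1)$ for which the numerator of $\Theta$ is divisible by $(1-q)^m$. The form $\langle\,,\rangle_m$ on $\cF^m$ is well defined, Hermitian and positive semidefinite. Its radical contains $\cF^{m+1}$.
\end{corollary}

\begin{proof}
The first claim holds because every $\chi_\mu$ lies in $\cK_q$. Average Lemma \ref{l:lead} over $C$, with both numerators divisible by $(1-q)^m$. Since $\det(1-qk\,|\,\frs)>0$, the right side is Hermitian and semidefinite in $(\Theta,\Theta')$. The left side depends on $\Theta'$ only through $\Theta'(1)$. By symmetry, it depends on $\Theta$ only through $\Theta(1)$. It vanishes if $\widetilde N(1)=0$.
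\end{proof}

\section{$K$-characters as functions}\label{s:char}

\subsection{Twisted Cartan tori}
Choose $\gamma\in C$ and a maximal torus $T$ of $Z_K(\gamma)$. We call $\tT=\gamma T$ a \emph{twisted Cartan torus} of $K$. We use the following standard facts; see \cite[IV.4]{BD} and \cite{We}. The group $T'=Z_{K^0}(T)$ is a maximal torus of $K^0$, with $(\frt')^\gamma=\frt$. Every element of $C$ is $K^0$-conjugate into $\tT$.

For $x\in i\frt_0$ and a $T$-module $V$, let $V_x^+$ be the sum of the positive eigenspaces of $x$. Call $x$ \emph{generic} if $\frg^x=\frg^T$. The generic elements form finitely many chambers, and sums over $x$ will run over representatives of these. If $\tT$ acts on $V$, define functions of $h\in\tT$ by
\[
\Lambda_q(V)=\det(1-qh\,|\,V),\qquad\Lambda(V)=\Lambda_1(V).
\]
Fix a generic $x_0$ and put $\Delta=\Lambda(\frk^+_{x_0})$. Weyl's integration formula for a class function $\phi$ is
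\begin{equation}\label{e:weyl}
\int_C\phi=\frac1{n_C}\int_{\tT}|\Delta|^2\phi,
\end{equation}
where $n_C$ is the number of $\gamma$-fixed elements in the Weyl group of $(K^0,T')$.

A \emph{trigonometric polynomial} on $\tT$ is a function $\gamma t\mapsto f(t)$, with $f$ a finite combination of characters of $T$. A \emph{unit} is one with exactly one term. Complex conjugation exchanges $\frg_x^+$ and $\frg_{-x}^+$. Hence changing a generic $x$ multiplies $\Lambda(\frk_x^+)$ and $\Lambda(\frs_x^+)$ by units.

Put $\fra=\frs^T$ and $\kappa(q)=\det(1-q\gamma\,|\,\fra/\fra^\gamma)$. Then $d=\dim\fra^\gamma$ and $\kappa(1)>0$. For every generic $x$ and real $q$,
\begin{equation}\label{e:det}
\det(1-qh\,|\,\frs)=(1-q)^d\kappa(q)\,\Lambda_q(\frs_x^+)\,\Lambda_q(\frs_{-x}^+),\qquad\Lambda_q(\frs_{-x}^+)=\overline{\Lambda_q(\frs_x^+)} .
\end{equation}
In particular $|\Lambda_q(\frs_x^+)|$ does not depend on $x$. An element $h\in\tT$ lies in $C_\reg$ exactly when $\Delta\Lambda(\frs_{x_0}^+)$ is nonzero at $h$. In that case $\frg^h=\frt\oplus\fra^\gamma$.

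\subsection{Poles of graded characters}
The next result says that only half of the factors in \eqref{e:det} occur in any one denominator.

\begin{proposition}\label{p:poles}
For $\Theta\in\cK_q$ there are Laurent polynomials $f_x(q)$, whose coefficients are trigonometric polynomials, such that on $\tT$
\begin{equation}\label{e:poles}
\Delta\,\Theta(q)=\sum_x\frac{f_x(q)}{\Lambda_q(\frs_x^+)} .
\end{equation}
\end{proposition}

\begin{proof}
Let $M$ be an admissible graded module, viewed as a $K_\bC\times\bC^\times$-equivariant coherent sheaf on $V=\frs^*$. A $K$-invariant of positive degree acts nilpotently on each isotypic component of $M$, hence on $M$. So $M$ is supported on the nullcone $\cN\subset V$.

We recall Hesselink's stratification (\cite{He}, \cite[Sections 12, 13]{Ki}). The nullcone is a finite disjoint union of locally closed $K_\bC$-stable cones, which can be numbered so that the initial unions are closed. To each stratum $\mathcal S$ is attached an element $\lambda\in i\frk_0$ with the following property. Let $V_\lambda\subset V$ be the sum of the eigenspaces of $\lambda$ with eigenvalue at least $1$, and let $P=Z_{K_\bC}(\lambda)\exp\frk_\lambda^+$. Then the proper map
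\[
\pi:K_\bC\times_PV_\lambda\longrightarrow V
\]
has image $\overline{\mathcal S}$ and is an isomorphism over $\mathcal S$. The references treat connected groups. In general, take the norm defining the strata of $K^0_\bC$ to be $K$-invariant, so that $K$ permutes them. Strata in the same $K$-orbit have the same $\|\lambda\|$, so none meets the closure of another. Their union is a stratum as above.

Apply d\'evissage and the localization sequence in equivariant $K$-theory to the initial unions. This shows that $[M]$ is a sum of direct images under the maps $\pi$. By the Thom isomorphism, the classes on $K_\bC\times_PV_\lambda$ are pulled back from $K_\bC/P$. (See \cite[Chapter 5]{CG} for these facts.) So we may assume that
\[
\Theta(q)=\sum_{i,j}(-1)^iq^j\ch H^i\big(K_\bC/P,\ E\otimes\Sym^jV_\lambda^*\big)
\]
for a finite-dimensional $P$-module $E$, up to a power of $q$.

Identify $K_\bC/P$ with $\Ad(K)\lambda$, and take $h\in\tT$ with $\Delta(h)\neq0$. Then $\frk^h=\frt$. So the fixed points of $h$ are the finitely many $y\in\Ad(K)\lambda\cap i\frt_0$, and they are nondegenerate. The holomorphic Lefschetz formula \cite{AB} gives
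\[
\Theta(q,h)=\sum_y\frac{\tr(h;E_y)}{\Lambda_q(V_y^*)\,\Lambda(\frk_y^+)} .
\]
For each $y$ choose a generic $x$ close to $-y$. Then $V_y^*$ embeds equivariantly in $\frs_x^+$, and $\frk_y^+\subset\frk_{-x}^+$. Thus $\Lambda_q(V_y^*)$ divides $\Lambda_q(\frs_x^+)$, and $\Lambda(\frk_y^+)$ divides $\Delta$. This proves \eqref{e:poles} where $\Delta\ne0$, and hence everywhere.
\end{proof}

\begin{corollary}\label{c:function}
For $\Theta\in\cK_q$, the formal character $\Theta(1)$ is a distribution on $K$. On $C_\reg$ it is the continuous function $\lim_{q\uparrow1}\Theta(q)$. The function
\[
J_C(\Theta(1))=\Delta\,\Lambda(\frs_{x_0}^+)\,\Theta(1)=\sum_xf_x(1)\,\frac{\Lambda(\frs_{x_0}^+)}{\Lambda(\frs_x^+)}
\]
on $\tT\cap C_\reg$ extends to a trigonometric polynomial.
\end{corollary}

\begin{proof}
We may take $\Theta=\Theta_M$. Apply \eqref{e:poles} with $C=K^0$. By Weyl's character formula, the multiplicities of $K^0$-types in $M$ are Fourier coefficients of $\Delta\Theta$. These are finite combinations of values of partition functions, so they grow polynomially. Hence $\sum_j|\tr(\phi;M_j)|<\infty$ for $\phi\in C^\infty(K)$, and $\Theta(q)\to\Theta(1)$ as distributions. For any $C$, \eqref{e:poles} shows that $\Theta(q)$ converges locally uniformly on $C_\reg$. The ratios in the displayed sum are units.
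\end{proof}

We call $J_C(X)=J_C(\Theta_X)$ the \emph{reduced index} of $X$. Up to a $\rho$-shift, it is the product of $\Theta_X$ with the supercharacter of the spin module for $\frg/\frg^T$. By \eqref{e:weyl} and \eqref{e:det}, the integral \eqref{e:ell} converges absolutely and
\begin{equation}\label{e:Jpair}
\langle X,Y\rangle_C=\frac{\kappa(1)}{n_C}\int_{\tT}\overline{J_C(X)}\,J_C(Y).
\end{equation}

\subsection{Global characters}
Suppose that $X$ is the space of $K$-finite vectors of a continuous Hilbert space representation $\pi$ of $G$. By the polynomial bound just proved, smooth compactly supported densities on $K$ or on $G$ act by trace class operators. So $\pi$ has a distribution character $\Theta_\pi$. The following comparison goes back to Harish-Chandra; see also \cite[Section 2]{BPT}.

\begin{proposition}\label{p:global}
If $C$ is elliptic or $G$ is reductive, then $\Theta_\pi$ is a continuous function near $C_\reg$, and it equals $\Theta_X$ on $C_\reg$.
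\end{proposition}

\begin{proof}
If $C$ is elliptic, the map $G\times C_\reg\to G$, $(g,k)\mapsto gkg^{-1}$, is a submersion. For test densities $\phi$ on $G$ and $f$ on $C_\reg$,
\[
\tr\int_G\phi(g)\,\pi(g)\pi(f)\pi(g)^{-1}=\Big(\int_G\phi\Big)\tr\pi(f).
\]
So $\Theta_\pi$ pulls back to $1\otimes\Theta_X$, which proves this case.

If $G$ is reductive and $h\in\tT\cap C_\reg$, then $\frg^h=\frt\oplus\fra^\gamma$ is abelian. Indeed $\frt$ is central in it, and $[\fra^\gamma,\fra^\gamma]\subset\frt$ is $B$-orthogonal to $\frt$. So the points of $C_\reg$ are regular in $G$, and $\Theta_\pi$ is analytic near them \cite{Bz}. Let $\phi_n$ be smooth probability densities shrinking to $1\in G$. Then $\tr(\pi(\phi_n)\pi(f))$ tends to $\tr\pi(f)=\int f\Theta_X$, because $\pi(f)$ has trace class. It also tends to $\int f\Theta_\pi$, by continuity of $\Theta_\pi$.
\end{proof}

\section{Extensions of modules}\label{s:ext}

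\subsection{Proof of Theorem \ref{t:A}}
Let $K^\dagger$ be the spin double cover of $K^0$. It is normalized by $C^\dagger$. The $K^\dagger$-isotypic components of $X\otimes S$ are finite-dimensional, and $I_C(X)$ is the sum of the traces of $C^\dagger$ on those which it preserves.

To see that the sum is finite, replace $X$ by $M=\gr X$. The invariant $Q=\sum Z_i^2\in\Sym^2(\frs)$ acts nilpotently on $M$. Passing to the quotients $Q^jM/Q^{j+1}M$, we may assume $QM=0$. With the Clifford relations $Z_iZ_j+Z_jZ_i=-2\delta_{ij}$, the operator $\sigma=\sum Z_i\otimes Z_i$ on $M\otimes S$ satisfies
\[
\sigma^2=-Q\otimes1=0,\qquad\sigma(1\otimes Z)+(1\otimes Z)\sigma=-2Z\otimes1\quad(Z\in\frs).
\]
So the cohomology of $\sigma$ is a finitely generated $\Sym(\frs)$-module killed by $\frs$, and it is finite-dimensional. Now $\sigma$ commutes with $K^\dagger$ and anticommutes with each $u\in C^\dagger$. On an isotypic component $E$ preserved by $u$ we therefore have
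\begin{equation}\label{e:trace}
\tr(u;E)=\tr(u;\ker\sigma|_E)-\tr(u;\sigma E)=\tr\big(u;H(E,\sigma)\big).
\end{equation}
This vanishes for all but finitely many $E$.

As a module for $\Spin(\frs_0)$, the exterior algebra $\bigwedge\frs\cong\Cl(\frs)$ is the sum of $c$ copies of $S\otimes S^*$. Hence
\[
\det(1-k\,|\,\frs)=c\,|\ch S(g)|^2,\qquad(k,g)\in C^\dagger .
\]
Thus $N_{\gr X}(1)=c\,\overline{\ch S}\,I_C(X)$ on $C^\dagger$. Lemma \ref{l:EP} gives
\[
\EP_C(X,Y)=c\,\big(\overline{\ch S}\,I_C(X),\Theta_Y\big)_C=c\int_{C^\dagger}\overline{I_C(X)}\,I_C(Y).
\]
Over $C_\reg$, the identity $I_C(X)=\Theta_X\ch S$ is one of functions. So the last expression is \eqref{e:ell}. \qed

\medskip
Suppose that $G$ is reductive and the Casimir operator acts on $X$ by a scalar. By Parthasarathy's formula, $D^2$ is a scalar on each $E$. If the scalar is nonzero, then $\tr(u;E)=0$. Otherwise \eqref{e:trace} holds with $D$ in place of $\sigma$. So $I_C(X)$ is then the trace of $C^\dagger$ on the Dirac cohomology of $X$, as in \cite{BPT}.

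\subsection{Proof of Theorem \ref{t:B}}
The first assertion is Lemma \ref{l:EP}. We prove the rest for any $\Theta,\Theta'\in\cK_q$. By \eqref{e:det} and \eqref{e:poles}, the numerator $N$ of $\Theta$ satisfies
\[
\Delta\,N(q)=(1-q)^d\kappa(q)\sum_xf_x(q)\,\Lambda_q(\frs_{-x}^+)
\]
on $\tT$. So $N(q,k)$ vanishes to order at least $d$ at $q=1$ for a dense set of $k\in C$, and hence for all $k\in C$. Lemma \ref{l:lead} now applies with $m=d$. Put
\[
J(q)=\Delta\,\Lambda_q(\frs_{x_0}^+)\,\Theta(q)=\sum_xf_x(q)\,\frac{\Lambda_q(\frs_{x_0}^+)}{\Lambda_q(\frs_x^+)},
\]
and define $J'(q)$ in the same way from $\Theta'$. By \eqref{e:weyl} and \eqref{e:det}, the value we want is
\[
\lim_{q\uparrow1}\ \frac{\kappa(q)}{n_C}\int_{\tT}\overline{J(q)}\,J'(q).
\]
The ratios in $J(q)$ have modulus one. So $J(q)$ and $J'(q)$ are uniformly bounded for $\frac12\le q<1$. They converge almost everywhere to $J_C(\Theta(1))$ and $J_C(\Theta'(1))$. Dominated convergence and \eqref{e:Jpair} finish the proof. \qed

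\section{Standard modules}\label{s:std}

From now on $G$ is reductive.

\subsection{Blattner characters}
For a formal Fourier series $u$ on $\tT$, define the formal character $\Ind_{\tT}^Ku$ by
\[
(\phi,\Ind_{\tT}^Ku)_K=\int_{\tT}\bar\phi\,u,\qquad\phi\in R.
\]
This is compatible with induction in stages. Write $\Sym(\frs_x^+)$ also for the formal Fourier series $\sum_j\ch\Sym^j(\frs_x^+)$. For generic $x$ and a trigonometric polynomial $f$, set
\[
\beta_x(f)=\Ind_{\tT}^K\big(f\,\overline\Delta\,\Sym(\frs_x^+)\big).
\]
Recall that $\overline\Delta$ is a unit times $\Lambda(\frk_{\pm x}^+)$. Insert \eqref{e:poles} into \eqref{e:weyl}, expand in powers of $q$, and set $q=1$. For $\Theta\in\cK_q$ this gives
\begin{equation}\label{e:expand}
\Theta(1)=\frac1{|K/K^0|}\sum_C\frac1{n_C}\sum_x\beta_x\big(f_x(1)\big),
\end{equation}
where $\tT$, $x$ and $f_x$ depend on $C$.

\begin{proposition}\label{p:blattner}
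Each $\beta_x(f)$ is a linear combination of $K$-characters of Harish-Chandra modules. Consequently these $K$-characters span $\cK$.
\end{proposition}

\begin{proof}
Induction from an open subgroup preserves finite length, so we may assume that $C$ generates $K$. The normalizer in $K$ of the $\theta$-stable parabolic subalgebra $\frg^T\oplus\frg_x^+$ is the group $T^+$ generated by $T'$ and $\gamma$. Let $E$ be a one-dimensional representation of $T^+$. It extends to $\frg^T=\frt'\oplus\fra$ by zero on $\fra$, because $[\fra,\fra]$ is orthogonal to $\frt$ and so lies in $(1-\gamma)\frt'$. The cohomologically induced modules $\mathcal L_j(E)$ have finite length. By Blattner's formula \cite[Theorem 5.35]{KV}, their alternating sum has character
\[
\Ind_{T^+}^K\big(E^\#\,\Lambda(\frk_{-x}^+)\,\Sym(\frs_x^+)\big),\qquad E^\#=E\otimes\textstyle\bigwedge^{\rm top}\frg_x^+ .
\]
By the projection formula, it remains to see that $\Ind_{\tT}^{T^+}f$ is a finite combination of one-dimensional characters. Since $T^+/T'$ is cyclic and generated by $\gamma$, an irreducible character of $T^+$ vanishes on $\gamma T'$ unless it is one-dimensional. A one-dimensional character is trivial on $(1-\gamma)T'$, so its restriction to $T$ determines it up to finitely many choices. This proves the first claim, and the second follows from \eqref{e:expand}.
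\end{proof}

\subsection{The kernel of the index}
We write $K_\nu$ and $G_\nu$ for $K_\fre$ and $G_\fre$ when $\fre_0=\bR\nu$.

\begin{lemma}\label{l:descent}
Let $0\neq\nu\in\frs_0$, and let $\tT_1=hT_1$ be a twisted Cartan torus of $K_\nu$. Suppose that $y\in i\frt_{1,0}$ satisfies $\frg^y=\frg^{T_1}$. Then for every trigonometric polynomial $f$ on $\tT_1$,
\[
\Ind_{\tT_1}^K\big(f\,\Lambda(\frk_y^+)\,\Sym(\frs_y^+)\big)\in\cK^1 .
\]
\end{lemma}

\begin{proof}
The map $\ad\nu$ is a $K_\nu$-isomorphism $\frk/\frk_\nu\to\frs/Z_\frs(\nu)$. Since $\Lambda(V)\Sym(V)=1$, these two spaces cancel in the product. What remains is $\Ind_{K_\nu}^K$ of a Blattner character of $G_\nu$, which lies in $\cK(G_\nu)$ by Proposition \ref{p:blattner}.
\end{proof}

\begin{lemma}\label{l:wall}
Suppose that $C$ is elliptic, that $x,x'$ are generic, and that $f,f'$ are trigonometric polynomials with $f/\Lambda(\frs_x^+)=f'/\Lambda(\frs_{x'}^+)$. Then $\beta_x(f)-\beta_{x'}(f')\in\cK^1$.
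\end{lemma}

\begin{proof}
We may assume that the two chambers are adjacent. Let $y$ be a general point of their common wall, and let $T_1\subset T$ be the corresponding subtorus of codimension one. Then
\[
\frs_x^+=\frs_y^+\oplus V,\qquad\frs_{x'}^+=\frs_y^+\oplus\overline V,\qquad V=(\frs^{T_1})_x^+ .
\]
If $V=0$ there is nothing to prove. Otherwise let $\zeta$ be the character of $T$ with kernel $T_1$ which is positive on $x$, viewed as a function on $\tT$. Then $\Lambda(V)$ is a product of factors $1-a\zeta^n$ with $|a|=1$ and $n>0$. As a polynomial in $\zeta$, it vanishes at $\zeta(h)$ to order $\dim V^h$.

Since $d=0$, the reductive Lie algebra $\frg^h$ has Cartan subalgebra $\frt$ for every $h\in\tT$. So $\frg^h\cap\frg^{T_1}$ has semisimple rank at most one. It follows that $\dim V^h\le1$, and that when equality holds,
\begin{equation}\label{e:rankone}
\frg^h\cap\frg^{T_1}=\frt\oplus V^h\oplus\overline{V^h}.
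\end{equation}
Thus $\Lambda(V)$ has simple roots $b$, and $1/\Lambda(V)=\sum_ba_b/(1-\zeta/b)$. The difference between its expansions in positive and in negative powers of $\zeta$ is $\sum_ba_b\delta_b$. Here $\delta_b=\sum_{n\in\mathbb Z}(\zeta/b)^n$ is the invariant measure on the coset $\{\zeta=b\}=h_bT_1$. Therefore
\[
\beta_x(f)-\beta_{x'}(f')=\sum_ba_b\Ind_{h_bT_1}^K\big(f\,\overline\Delta\,\Sym(\frs_y^+)\big).
\]
For each $b$, choose a nonzero real $\nu\in V^{h_b}\oplus\overline{V^{h_b}}$. It is fixed by $h_b$ and $T_1$. By \eqref{e:rankone}, the centralizer of $h_b$ and $T_1$ in $\frk_\nu$ is $\frt_1$. So $h_bT_1$ is a twisted Cartan torus of $K_\nu$. Finally $\Lambda(\frk_y^+)$ divides $\overline\Delta$, so Lemma \ref{l:descent} applies to each term.
\end{proof}

\begin{proposition}\label{p:kernel}
If $\Theta\in\cK$ and $\langle\Theta,\Theta\rangle_0=0$, then $\Theta\in\cK^1$.
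\end{proposition}

\begin{proof}
Expand $\Theta$ by \eqref{e:expand}. If $d(C)>0$, choose a nonzero real $\nu\in\fra^\gamma$. Then $\tT$ is a twisted Cartan torus of $K_\nu$, and each $\beta_x(f)$ lies in $\cK^1$ by Lemma \ref{l:descent}. If $d(C)=0$, then Lemma \ref{l:wall} and Corollary \ref{c:function} give
\[
\sum_x\beta_x\big(f_x(1)\big)\equiv\beta_{x_0}\big(J_C(\Theta)\big)\pmod{\cK^1}.
\]
By Theorem \ref{t:B} and \eqref{e:Jpair}, the hypothesis forces $J_C(\Theta)=0$ for every elliptic $C$.
\end{proof}

\section{Parabolic induction and higher pairings}\label{s:ind}

\subsection{Graded lifts of induced characters}
Identify $\frs^*$ with $\frs$ by $B$. Let $\fra_{\max,0}$ be a maximal abelian subspace of $\frs_0$, and let $W$ be the finite group of its automorphisms induced by $K$. Every abelian subspace of $\frs_0$ is $K$-conjugate into $\fra_{\max,0}$. Elements of $\fra_{\max}$ have closed $K_\bC$-orbits, and $\frs\git K_\bC=\fra_{\max}/W$. These facts follow from the connected case \cite{KR}, since $K=K^0N_K(\fra_{\max})$.

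For $\fre\subset\fra_{\max}$, let $\fre^\circ$ be the set of $\nu\in\fre$ whose stabilizer in $W$ fixes $\fre$ pointwise. It is a dense open cone. If $\nu\in\fre^\circ$, then $\frg^\nu=\frg^\fre$, because $W$ contains the restricted root reflections. Moreover $Z_{K_\bC}(\nu)=K_{\fre,\bC}$. Indeed, an element fixing $\nu$ can be modified by $K^0_{\fre,\bC}$ so that it normalizes $\fra_{\max}$, and then it acts through the stabilizer of $\nu$ in $W$.

\begin{proposition}\label{p:lift}
We have $\cK^m\subset\cF^m$, and the formula in Theorem \ref{t:C}(2) holds.
\end{proposition}

\begin{proof}
We may assume $\fre,\fre'\subset\fra_{\max}$. By d\'evissage we may also assume $\Theta=\Theta_F(1)$, where $F$ is an admissible graded module for $G_\fre$ which is killed by the $K_\fre$-invariants of positive degree. We will put the induced character in a family over $\fre$ and specialize at the origin.

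Consider
\[
Z=K_\bC\times_{K_{\fre,\bC}}(\fre\oplus\frs_\fre),\qquad p:Z\to\frs,\quad p[k,z]=\Ad(k)z .
\]
Let $\mathcal E$ be the equivariant sheaf on $Z$ induced from $\bC[\fre]\otimes F$. It is a sheaf on the scheme-theoretic preimage $Z'$ of $\fre\times\{0\}$ under the quotient map $Z\to\fre\times(\frs_\fre\git K_{\fre,\bC})$. Put
\[
\Sigma=\frs\times_{\frs\git K_\bC}\fre .
\]
The projection $\Sigma\to\frs$ is finite, and $\bC[\Sigma]^K=\bC[\fre]$.

For $\nu\in\fre^\circ$ we have $\frs=[\frk,\nu]\oplus\fre\oplus\frs_\fre$, so $p$ is \'etale at $[1,\nu]$. It maps the closed orbit of this point bijectively onto the closed orbit of $\nu$. By Luna's fundamental lemma \cite[II.2]{L}, over a neighborhood of $(\nu,0)$ in $Z\git K_\bC$ the map $p$ is the base change of the map on quotients. Hence the natural map $Z'\to\Sigma$ is an isomorphism over $\fre^\circ$. Use it to transport $\mathcal E$, and extend the result to a $K_\bC\times\bC^\times$-equivariant coherent sheaf $M$ on $\Sigma$. Since $\Sigma\to\frs$ is finite, $M$ is a graded module, usually not admissible.

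For an irreducible $K$-module $V$, the space $\Hom_K(V,M)$ is a finitely generated graded $\bC[\fre]$-module. Restricting to $\fre^\circ$ shows that its rank is $\dim\Hom_{K_\fre}(V,F)$. The graded modules $\Tor_i^{\bC[\fre]}(M,\bC)$ are therefore admissible. The Koszul complex shows that the alternating sum of their graded characters is
\[
\widetilde\Theta(q)=(1-q)^m\,\Theta_M(q)\in\cK_q .
\]
The multiplicity of $V$ in $\widetilde\Theta(1)$ is the above rank, so $\widetilde\Theta(1)=\Ind_{K_\fre}^K\Theta$. The numerator of $\widetilde\Theta$ is $(1-q)^mN_M(q)$. This proves $\cK^m\subset\cF^m$. By Lemma \ref{l:lead} and Frobenius reciprocity,
\begin{equation}\label{e:frob}
\big\langle\Ind_{K_\fre}^K\Theta,\ \Ind_{K_{\fre'}}^K\Theta'\big\rangle_m=\big(N_M(1)|_{K_{\fre'}},\ \Theta'\big)_{K_{\fre'}} .
\end{equation}

Every $\nu'\in\fre'$ is fixed by $K_{\fre'}$. Taking the fiber at $\nu'$ of an equivariant free resolution of $M$ gives
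\[
N_M(1)|_{K_{\fre'}}=\sum_i(-1)^i\ch\Tor_i^{\bC[\frs]}(M,\bC_{\nu'}).
\]
Choose $\nu'\in(\fre')^\circ$ outside all proper subspaces of $\fre'$ of the form $\fre'\cap w\fre$ with $w\in W$. Since $\dim\fre=\dim\fre'$, the points of $\Sigma$ above $\nu'$ are the $(\nu',w^{-1}\nu')$ with $w\in W(\fre,\fre')$. They are distinct because $Z_K(\nu')=K_{\fre'}$, and they lie over $\fre^\circ$.

If $k\in K$ represents $w$, the corresponding point of $Z$ is $[k,w^{-1}\nu']$. It is fixed by $K_{\fre'}$, and $p$ is \'etale there. So the derived fiber of $M$ at $\nu'$ is the direct sum of the derived fibers of $\mathcal E$ on $Z$ at these points. A free resolution of $F$ induces a resolution of $\mathcal E$ by vector bundles, and shows that the point indexed by $w$ contributes $wN_F(1)$. Hence
\[
N_M(1)|_{K_{\fre'}}=\sum_{w\in W(\fre,\fre')}wN_F(1).
\]
Substituting this in \eqref{e:frob} gives the formula.
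\end{proof}

\subsection{Proof of Theorem \ref{t:C}}
The spanning statement is Proposition \ref{p:blattner}, and (2) is Proposition \ref{p:lift}. We prove (1) and (3) by induction on $m$, starting from $\cF^0=\cK^0=\cK$.

Assume $\cF^m=\cK^m$, and let $\Theta$ lie in the radical of $\langle\,,\rangle_m$. Write $\Theta=\sum_\fre\Ind_{K_\fre}^K\Theta_\fre$, a finite sum over pairwise nonconjugate subspaces of dimension $m$. Averaging does not change the induced character, so we may assume that $\Theta_\fre$ is invariant under $W(\fre,\fre)$. By (2),
\[
0=\langle\Theta,\Theta\rangle_m=\sum_\fre|W(\fre,\fre)|\,\langle\Theta_\fre,\Theta_\fre\rangle_0^{G_\fre}.
\]
All terms are nonnegative, so all vanish. Apply Proposition \ref{p:kernel} to $G_\fre$. It shows that $\Theta_\fre$ is a sum of characters induced from groups $G_{\fre+\bC\nu}$ with $0\ne\nu\in\frs_{\fre,0}$. Thus $\Theta\in\cK^{m+1}$. Together with Proposition \ref{p:lift} and Corollary \ref{c:forms}, this gives
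\[
\cK^{m+1}\subset\cF^{m+1}\subset\operatorname{rad}\langle\,,\rangle_m\subset\cK^{m+1}.
\]
This proves (3) for $m$ and (1) for $m+1$. \qed

\subsection{Examples}
Let $G=SL(3,\bR)$ and $C=K$, so that $d=1$. For the trivial module,
\[
\EP(\bC,\bC;q)=\sum_i(-q)^i\dim\big(\textstyle\bigwedge^i\frs\big)^K=1-q^5 .
\]
The ordinary pairing is $0$, and the leading coefficient is $5$. In a coordinate $z$ on $T$, the reduced index is $(1-z)^2(1-z^2)=1-2z+2z^3-z^4$. Formula \eqref{e:Jpair} gives $\frac12(1+4+4+1)=5$, as predicted by Theorem \ref{t:B}.

For $G=SL(2,\bR)$, the space $\cF^1$ is spanned by the $K$-characters of the even and odd principal series. Theorem \ref{t:C} says that they are orthogonal and have square norm $2$. The even one lifts to $\bC[\cN]$, whose pairing with itself is $1-q^2$.

Finally let $G$ be a connected complex reductive group of complex rank $r$, viewed as a real group. Then $d=r$, so $\cK=\cF^r$. For the principal series, Theorem \ref{t:C} gives
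\[
\big\langle\Ind_T^K\mu,\ \Ind_T^K\mu'\big\rangle_r=\#\{w\in W\ :\ w\mu=\mu'\}.
\]
When $r>0$ the ordinary Euler--Poincar\'e pairing is identically zero, whereas $\langle\,,\rangle_r$ is positive definite on all of $\cK$.

\end{document}
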